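\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{sikthm}{Sikorav's existence theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{Shyp}{Standing hypotheses}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the multidimensional Birkhoff theorem\\
for time-dependent Tonelli Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a time-periodic Tonelli Hamiltonian on the cotangent bundle of a
closed manifold. Arnaud and Venturelli showed that a $C^1$ Lagrangian
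submanifold that is preserved by the time-one map and is Hamiltonianly isotopic
to a Lagrangian graph is itself a graph. We give a short proof, based on the
existence of generating functions and on Brouwer's fixed point theorem. It
needs no graph selector, no nonsmooth analysis and no study of limit sets.
\end{abstract}

\section{Introduction and Main Results.}

Twist maps of the annulus model the motion of a conservative system near an
elliptic periodic orbit, and their essential invariant curves are barriers to
that motion. Birkhoff \cite{Bir} discovered that such a curve cannot fold: it
is a Lipschitz graph over the circle.

With more degrees of freedom, the annulus becomes the cotangent bundle $T^*M$
of a closed manifold, curves become Lagrangian submanifolds, and the twist
condition becomes convexity in the fibers.

\begin{defi}
Write $\T=\R/\Z$. A $C^2$ Hamiltonian $H:T^*M\times\T\to\R$ is \emph{Tonelli}
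if its flow is complete, if $\partial_p^2H$ is everywhere positive definite,
and if $H(q,p,t)/\|p\|\to+\infty$ uniformly as $\|p\|\to\infty$.
\end{defi}

The following condition takes the place of the word ``essential''.

\begin{defi}
A \emph{Lagrangian graph} is the graph of a closed $1$-form of class $C^1$.
Two submanifolds of $T^*M$ are \emph{Hamiltonianly isotopic} if the time-one
map of some time-dependent $C^2$ Hamiltonian sends one onto the other.
\end{defi}

Our purpose is to give a simple proof of the following result.

\begin{mainthm}[Arnaud--Venturelli \cite{AV}]
Let $M$ be a closed manifold and $H:T^*M\times\T\to\R$ a Tonelli Hamiltonian.
Suppose that a $C^1$ Lagrangian submanifold $\cl\subset T^*M$ is Hamiltonianly
isotopic to a Lagrangian graph and is invariant under the time-one map of $H$.
Then $\cl$ is the graph of a closed $1$-form of class $C^1$.
\end{mainthm}

The closest results in the literature are these.
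\begin{itemize}
\item Herman \cite{He} and Bialy and Polterovich \cite{BP} proved graph
theorems on tori, under recurrence assumptions on the restricted dynamics.
\item Arnaud \cite{Arn} treated submanifolds invariant under an autonomous
Tonelli flow. Her theorem was extended to Lipschitz Lagrangians by Bernard and
dos Santos \cite{BdS}. Amorim, Oh and dos Santos \cite{AOS} then replaced the
isotopy assumption by exactness.
\item After \cite{AV}, Charfi \cite{Ch} weakened invariance to a two-sided
recurrence condition, and Charfi and Trifa \cite{CT} reached a class of $C^0$
Lagrangians. We do not reprove these extensions.
\end{itemize}

The proofs in \cite{AV,Ch,CT} first construct a \emph{graph selector}, a
Lipschitz function defined by a cohomological or Floer-theoretic minimax. They
then use weak KAM arguments to show that it calibrates the orbits. In
\cite{AV} this requires an extended phase space, Viterbo's uniqueness theorem,
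the independence of the selector from the generating function, its regularity
almost everywhere, and a lemma of Clarke. Calibration is obtained first on
limit sets and afterwards on the remaining orbits.

None of these steps appears below. We use instead an intermediate value
property: a path that starts above the wave front of $\cl$ and ends below it
cannot cross the front only upwards. Strict convexity shows that a path which
follows an orbit, at a definite height above or below it, can lose height
slowly and still make only upward crossings. Applied to one such path, the
intermediate value property shows that the primitive of the Liouville form is
dominated by the action on \emph{all} the sheets of $\cl$ at once. This
argument (Section~\ref{sdom}) is the new point of the article. The graph
property then follows from a Taylor expansion.

The other ingredients are adapted from earlier work. The only result of
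symplectic topology that we quote is Sikorav's existence theorem, which is also
used in \cite{AV} and, in the same one-parameter form, in \cite{Ch}. The
intermediate value property is a variant of Viterbo's monotonicity lemma
\cite[Lemma~4.7]{Vi}; compare the arguments on non-negative Legendrian
isotopies in \cite{CN,CFP}. We prove it by the linking argument of the saddle
point theorem \cite{Ra}. The final estimate is a form of the arguments of
Mather \cite{Ma} and Fathi \cite{Fa}, with the comparison curves used in
\cite{AV}.

The two corollaries stated in \cite{AV} also follow. For the first one, we do
not need the convergence of the Lax--Oleinik semigroup invoked there.

\begin{cor}\label{caut}
In the Main Theorem, if $H$ does not depend on time, then $\cl$ is invariant
under the whole flow of $H$.
\end{cor}

\begin{cor}\label{cmin}
In the Main Theorem, if $\cl$ is Hamiltonianly isotopic to the zero section,
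then the projection of each orbit starting on $\cl$ minimizes the action with
fixed endpoints on every compact time interval.
\end{cor}

\subsection{Notations}
\begin{itemize}
\item We write $\pi:T^*M\to M$ for the projection, $\cz$ for the zero section,
$\lambda=p\,dq$ for the Liouville form, and $n=\dim M$.
\item The flow of $\dot q=\partial_pH$, $\dot p=-\partial_qH$ from time $s$ to
time $t$ is $\varphi_H^{s,t}$.
\item The Lagrangian of a Tonelli Hamiltonian $H$ is the $C^2$ function
$L(q,v,t)=\max_p\,(p\cdot v-H(q,p,t))$. Young's inequality reads
\begin{equation}\label{young}
p\cdot v-H(q,p,t)\le L(q,v,t),\qquad
\text{with equality if and only if } p=\partial_vL(q,v,t).
\end{equation}
Along an orbit, $p=\partial_vL(q,\dot q,t)$ and
$\dot p=\partial_qL(q,\dot q,t)$.
\item A \emph{path} is a continuous map on a compact interval that is $C^1$ on
each closed interval of a finite subdivision. At a subdivision point, its
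derivative may be taken on either side. The action of a path
$\gamma:[a,b]\to M$ is $A(\gamma)=\int_a^bL(\gamma,\dot\gamma,t)\,dt$.
\end{itemize}

\subsection{Reduction to the zero section}

We reduce the problem as in \cite{AV}. Hamiltonian flows preserve each
component of $T^*M$, so we may take $M$ connected. Let $\cl$ be Hamiltonianly
isotopic to the graph of $\alpha$, and write $\alpha=\alpha_0+df$ with
$\alpha_0$ smooth and closed and $f$ of class $C^2$. The translation
$\Theta(q,p)=(q,p+\alpha_0(q))$ is symplectic and permutes the Lagrangian
graphs, and $H\circ\Theta$ is Tonelli. Replacing $(H,\cl)$ by
$(H\circ\Theta,\Theta^{-1}\cl)$, we may assume that $\alpha=df$. The graph of
$df$ is the image of $\cz$ under the time-one map of $-f\circ\pi$, so $\cl$ is
now Hamiltonianly isotopic to $\cz$.

\subsection{Structure of the article}
\begin{itemize}
\item Section~\ref{sfront} introduces the wave front and proves the
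intermediate value property.
\item Section~\ref{sdom} deduces the domination inequality.
\item Section~\ref{send} proves the Main Theorem and the corollaries.
\end{itemize}

\section{The wave front and its intermediate value property.}\label{sfront}

\begin{Shyp}
The manifold $M$ is connected and $\cl=\varphi_K^{0,1}(\cz)$ for a $C^2$
Hamiltonian $K$. The Hamiltonian $H$ is Tonelli and $\varphi_H^{0,1}(\cl)=\cl$.
\end{Shyp}

In this section we only use that $H$ is $C^2$ with a complete flow. Convexity
and invariance enter in Section~\ref{sdom}.

\subsection{The wave front}

Set $\cl_t=\varphi_H^{0,t}(\cl)$ for $t\in\R$. For $z\in\cl$, let $h_0(z)$ be
the integral $\int_0^1(p\cdot\dot q-K)\,ds$ along the orbit of $K$ that goes
from $\cz$ to $z$. Define $h_t:\cl_t\to\R$ by requiring that
\begin{equation}\label{prim}
\frac{d}{dt}\,h_t(z(t))=p(t)\cdot\dot q(t)-H(z(t),t)
\end{equation}
along each orbit $z(t)=(q(t),p(t))\in\cl_t$ of $H$. By the first variation
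formula for the action, $h_t$ is a primitive of $\lambda$ on $\cl_t$. The map
$(t,z)\mapsto h_t(z)$ is continuous. The \emph{wave front} is the set
\[
\{(t,\pi(z),h_t(z))\ ;\ t\in\R,\ z\in\cl_t\}\subset\R\times M\times\R .
\]

\subsection{The generating function}

We use the following theorem of \cite{Sik}, and only for $C^\infty$ data. The
one-parameter statement is contained in \cite[Proposition~5.1]{CN}.

\begin{sikthm}
Let $(\cl_t)_{t\in[a,b]}$ be a smooth Hamiltonian isotopy of Lagrangian
submanifolds of $T^*M$, with $\cl_a$ smoothly Hamiltonianly isotopic to $\cz$.
There are a non-degenerate quadratic form $Q$ on some $\R^k$ and a smooth
function $S_t(q,\xi)$ on $[a,b]\times M\times\R^k$, equal to $Q(\xi)$ outside
a compact set, with the following property. For each $t$, zero is a regular
value of $\partial_\xi S_t$, and $i_t(q,\xi)=(q,\partial_qS_t(q,\xi))$ is a
diffeomorphism from $\Sigma_t=\{\partial_\xi S_t=0\}$ onto $\cl_t$.
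\end{sikthm}

Suppose that $H$ and $K$ are smooth, and apply this to our family. The
functions $S_t\circ i_t^{-1}$ and $h_t$ are primitives of $\lambda$ on the
connected manifold $\cl_t$. After adding a smooth function of $t$ to $S$, we
may assume that they are equal. Then
\begin{equation}\label{hj}
S_t=h_t\circ i_t\quad\text{and}\quad
\partial_tS_t=-H(i_t(\cdot),t)\qquad\text{on }\Sigma_t .
\end{equation}
To get the second identity, lift an orbit to $(q(t),\xi(t))=i_t^{-1}(z(t))$ and
differentiate the first one. By \eqref{prim}, the result is
$\partial_tS_t+p\cdot\dot q=p\cdot\dot q-H$.

\subsection{Crossing the wave front}

Over a path $\gamma$ in $M$, the sheet of the front that corresponds to
$z=(\gamma(t),p)\in\cl_t$ has slope $p\cdot\dot\gamma-H(z,t)$. This explains
the inequality in the next statement.

\begin{proposition}\label{pivt}
Let $(\gamma,\beta):[a,b]\to M\times\R$ be a path with $\beta(a)>\max h_a$ and
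$\beta(b)<\min h_b$. Then there are $t\in[a,b]$ and $z=(\gamma(t),p)\in\cl_t$
such that
\begin{equation}\label{cross}
\beta(t)=h_t(z)\qquad\text{and}\qquad
\dot\beta(t)\le p\cdot\dot\gamma(t)-H(z,t).
\end{equation}
If $t$ is a subdivision point, the inequality holds on at least one side.
\end{proposition}

\begin{proof}
\emph{The smooth case.} Assume that $H$ and $K$ are smooth. Put
$F_t(\xi)=S_t(\gamma(t),\xi)-\beta(t)$, and write $\nabla$ for the gradient in
$\xi$. At a critical point $\xi$ of $F_t$, with
$z=(\gamma(t),p)=i_t(\gamma(t),\xi)$, formula \eqref{hj} gives
\[
F=h_t(z)-\beta(t),\qquad
\partial_tF=p\cdot\dot\gamma(t)-H(z,t)-\dot\beta(t).
\]
So we must find a zero of $\nabla F$ in the set
$W=\{F=0,\ \partial_tF\ge0\}$. This set is closed; at subdivision points we ask
for the inequality on at least one side. Suppose that $\nabla F$ has no zero
in $W$.

The critical values of $F_a$ are negative and those of $F_b$ are positive.
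Hence $\nabla F$ still has no zero in $W$ if we extend $F$ by
$F_t=F_a+(t-a)$ for $t\le a$ and $F_t=F_b+(t-b)$ for $t\ge b$. Since $F_a-Q$
and $F_b-Q$ are bounded, we can fix $R$ so large that
\[
F_{-R}<Q<F_R .
\]
On $[-R,R]\times\R^k$, the derivative $\partial_tF$ is bounded and
$\nabla F=\nabla Q$ outside a compact set. In particular, $|\nabla F|$ has a
positive lower bound on $W$. For $N$ large, the vector field
$X=-N\nabla F/\sqrt{1+|\nabla F|^2}$ therefore satisfies
\[
\partial_tF+\nabla F\cdot X<0\qquad\text{on }\{F=0\}.
\]
Indeed, this holds on $W$ by the choice of $N$, and on the rest of $\{F=0\}$
because $\partial_tF<0$ there. A trajectory of $X$ that starts in $\{F<0\}$
thus stays in that set. The flow $\psi$ of $X$ from time $-R$ to time $R$
consequently satisfies
\begin{equation}\label{psi}
\psi(\{Q\le0\})\subset\{Q<0\}\qquad\text{and}\qquad|\psi(\xi)-\xi|\le2RN .
\end{equation}

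Let $\R^k=E^-\oplus E^+$ be the orthogonal splitting into the negative and
positive spaces of $Q$, and let $P$ be the projection onto $E^-$. The
continuous map $\xi\mapsto\xi-P\psi(\xi)$ sends $E^-$ into its closed ball of
radius $2RN$. By Brouwer's theorem it has a fixed point $\xi\in E^-$. Then
$\psi(\xi)\in E^+$, so $Q(\xi)\le0\le Q(\psi(\xi))$. This contradicts
\eqref{psi}.

\smallskip
\emph{The $C^2$ case.} Take smooth compactly supported Hamiltonians $H^j$ and
$K^j$ that converge to $H$ and $K$ in the $C^2$ sense on compact sets. For
$\zeta\in\cz$, put $z^j_t(\zeta)=\varphi_{H^j}^{0,t}\varphi_{K^j}^{0,1}(\zeta)$,
and let $h^j_t$ be the corresponding primitives. By continuous dependence for
differential equations, $z_t^j(\zeta)$ and the action $h^j_t(z^j_t(\zeta))$
converge to their analogues for $(H,K)$, uniformly in
$(t,\zeta)\in[a,b]\times\cz$. The two strict inequalities on $\beta$ therefore
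hold for $h^j$ when $j$ is large, and the smooth case gives a solution
$(t_j,z^j_{t_j}(\zeta_j))$ of \eqref{cross} for $(H^j,h^j)$. Pass to a
subsequence along which $(t_j,\zeta_j)$ converges and the derivatives are all
taken in the same closed interval of the subdivision. The limit satisfies
\eqref{cross}.
\end{proof}

\section{The domination inequality.}\label{sdom}

Since $\cl_1=\cl_0$ is connected, the two primitives $h_1$ and $h_0$ differ by
a constant $c$. The periodicity of $H$ and \eqref{prim} then give
\begin{equation}\label{per}
\cl_{t+1}=\cl_t,\qquad h_{t+1}=h_t+c\qquad(t\in\R).
\end{equation}
In particular, $\max h_t-\min h_t$ is bounded independently of $t$. Note also
that the right-hand side of \eqref{prim} equals $L(q,\dot q,t)$.

We first show that Young's inequality is uniformly strict between two sheets
whose heights are a definite distance apart.

\begin{lemma}\label{lgap}
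For every $\eps>0$ there is $\delta>0$ with the following property. Let
$t\in\R$, let $z=(q,p)$ and $z'=(q,p')$ be points of $\cl_t$ with
$|h_t(z')-h_t(z)|\ge\eps$, and let $v=\partial_pH(z,t)$. Then
\[
p'\cdot v-H(z',t)<L(q,v,t)-\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{per} we may restrict $t$ to $[0,1]$. The triples $(t,z,z')$ in
question then form a compact set, on which $p'\ne p=\partial_vL(q,v,t)$. By
\eqref{young}, the continuous function $L(q,v,t)+H(z',t)-p'\cdot v$ is positive
on this set, so it exceeds some $\delta>0$.
\end{proof}

\begin{proposition}\label{pdom}
Let $a<b$, $x\in\cl_a$ and $y\in\cl_b$. Every path $\gamma:[a,b]\to M$ from
$\pi(x)$ to $\pi(y)$ satisfies
\[
h_b(y)-h_a(x)\le A(\gamma).
\]
\end{proposition}

\begin{proof}
Otherwise $h_b(y)-h_a(x)=A(\gamma)+\eps(b-a+2)$ for some $\eps>0$. Take
$\delta$ from Lemma~\ref{lgap}. Put $z(t)=\varphi_H^{a,t}(x)$ for $t\le a$ and
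$z(t)=\varphi_H^{b,t}(y)$ for $t\ge b$, and extend $\gamma$ to $\R$ by
$\gamma(t)=\pi(z(t))$. Let $\beta:\R\to\R$ be the continuous function with
\[
\beta(a)=h_a(x)+\eps,\qquad
\dot\beta=
\begin{cases}
L(\gamma,\dot\gamma,t)+\eps&\text{on }(a,b),\\
L(\gamma,\dot\gamma,t)-\delta&\text{outside }[a,b].
\end{cases}
\]
Our choice of $\eps$ gives $\beta(b)=h_b(y)-\eps$. By \eqref{prim},
\begin{equation}\label{height}
\beta(t)-h_t(z(t))=
\begin{cases}
\phantom{-}\eps+\delta(a-t)&\text{for }t\le a,\\
-\eps-\delta(t-b)&\text{for }t\ge b.
\end{cases}
\end{equation}
The oscillation of $h_t$ is bounded, so $\beta(-T)>\max h_{-T}$ and
$\beta(T)<\min h_T$ for large $T$. Proposition~\ref{pivt}, applied on
$[-T,T]$, gives $t$ and $z'=(\gamma(t),p')\in\cl_t$ with
\[
h_t(z')=\beta(t)\qquad\text{and}\qquad
\dot\beta(t)\le p'\cdot\dot\gamma(t)-H(z',t).
\]
On the middle piece $[a,b]$, where $\dot\beta=L+\eps$, this contradicts
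\eqref{young}. On the two outer pieces we have $\dot\beta=L-\delta$ and
$\dot\gamma(t)=\partial_pH(z(t),t)$, while $|h_t(z')-h_t(z(t))|\ge\eps$ by
\eqref{height}. There it contradicts Lemma~\ref{lgap}.
\end{proof}

\section{The Lipschitz property and conclusion.}\label{send}

\subsection{Proof of the Main Theorem}

Identify a neighbourhood of an arbitrary point of $M$ with $\R^n$, the point
being the origin, and let $\cl'$ be the part of $\cl$ above the open unit ball.
For $x=(q,p)\in\cl'$, write $x(t)=(q(t),p(t))=\varphi_H^{0,t}(x)$. Since $\cl$
is compact, there is $\tau>0$ such that $|q(t)|\le2$ for all $x\in\cl'$ and
$|t|\le\tau$.

For $|w|\le4$, let $I_x^-(w)$ and $I_x^+(w)$ be the actions of
\[
t\mapsto q(t)+(1-|t|/\tau)\,w
\]
on $[-\tau,0]$ and on $[0,\tau]$ respectively. These curves and their
velocities stay in a fixed compact set, and $L$ is $C^2$. So the second
derivatives of $I_x^\pm$ are bounded by a constant $2C$ independent of $x$.
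Along the orbit $\partial_vL=p(t)$ and $\partial_qL=\dot p(t)$, which gives
$dI_x^\pm(0)=\mp p$. Taylor's formula and \eqref{prim} yield
\begin{align*}
I_x^-(w)&\le h_0(x)-h_{-\tau}(x(-\tau))+p\cdot w+C|w|^2,\\
I_x^+(w)&\le h_\tau(x(\tau))-h_0(x)-p\cdot w+C|w|^2 .
\end{align*}

Take $x=(q,p)$ and $x'=(q',p')$ in $\cl'$, and a point $m$ with $|m|\le3$. The
curves that define $I_x^-(m-q)$ and $I_{x'}^+(m-q')$ meet at $m$ at time $0$.
Proposition~\ref{pdom}, applied to their concatenation, gives
\[
h_\tau(x'(\tau))-h_{-\tau}(x(-\tau))\le I_x^-(m-q)+I_{x'}^+(m-q').
\]
Together with the two Taylor estimates, this shows that the affine function
\[
\ell(m)=h_0(x')+p'\cdot(m-q')-h_0(x)-p\cdot(m-q)
\]
satisfies $\ell(m)\le C(|m-q|^2+|m-q'|^2)$. Exchanging $x$ and $x'$ gives the
same bound for $-\ell$.

Let $|q-q'|<r\le2$. On the ball $|m-q|\le r$ we obtain $|\ell|\le5Cr^2$. The
linear part of $\ell$ is $p'-p$, so $|p'-p|\le5Cr$. Letting $r$ decrease to
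$|q-q'|$, we find
\[
|p'-p|\le5C\,|q'-q|\qquad\text{for all }(q,p),(q',p')\in\cl'.
\]

Hence $\pi|_\cl$ is injective and $\cl$ has no non-zero vertical tangent
vector. As $\dim\cl=n$, the map $\pi|_\cl$ is a local $C^1$ diffeomorphism. Its
image is open and compact, so it is all of $M$. Thus $\cl$ is the graph of a
$C^1$ $1$-form, which is closed because $\cl$ is Lagrangian. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{caut}]
We vary the speed of an orbit, as Dias Carneiro \cite{DC} does for minimizing
measures. The reduction of Section~1.2 keeps $H$ autonomous. Let $q(t)$ be the
projection of an orbit of energy $e$ that starts on $\cl$. Its velocity is
bounded, and the derivative of $s\mapsto s^{-1}L(q,s\dot q)$ at $s=1$ is $e$.
By \eqref{per}, $h_t=ct+O(1)$.

Let $N$ be a positive integer and $|s-1|\le\frac12$. Since $\cl_N=\cl$ projects
onto $M$, Proposition~\ref{pdom} applies to $t\mapsto q(st)$ on $[0,N]$. For
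some constant $C'$ it gives
\[
cN+O(1)\le\int_0^{sN}s^{-1}L(q,s\dot q)\,dt
\le sN\big(c+(s-1)e+C'(s-1)^2\big)+O(1).
\]
Letting $N\to\infty$, we get $c\le s\big(c+(s-1)e+C'(s-1)^2\big)$. Equality
holds at $s=1$, so the derivative $c+e$ of the right-hand side at that point
vanishes. Thus $H$ is constant on the closed Lagrangian submanifold $\cl$. The
Hamiltonian vector field is therefore tangent to $\cl$, and its flow preserves
$\cl$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cmin}]
By \eqref{prim}, the projection of an orbit $z(t)\in\cl_t$ has action
$h_b(z(b))-h_a(z(a))$ on $[a,b]$. By Proposition~\ref{pdom}, no path with the
same endpoints has smaller action.
\end{proof}

\end{document}
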